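\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\title{Proving the Generalized Multiple Exchange Property\\ for Matroid Bases by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oki and Schwarcz showed that, given bases $A$ and $B$ of a matroid, any two sets $X\subseteq A\setminus B$ and $Y\subseteq B\setminus A$ can be enlarged, in polynomial time, to symmetrically exchangeable sets whose common size does not exceed the rank of $X\cup Y$.
Their proof estimates a dual solution of a weighted matroid intersection problem level by level.
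This paper gives a short proof of the full theorem that needs no such estimate.
We iterate the classical multiple exchange property until it runs into a cycle, average the bases along the cycle, and round the average using Edmonds' theorem on the common basis polytope.
The argument extends to any number of bases, where it gives a common generalization of the Oki--Schwarcz theorem and Laso\'n's cyclic exchange property.
\end{abstract}

\section{Introduction}\label{sec:intro}

Matroids~\cite{whitney} capture the combinatorics of linear independence, and much of their use in optimization rests on moving elements between bases.
The axioms ask only that any element of one basis can be replaced by some element of another.
Brualdi~\cite{brualdi} showed that the replacement can be chosen to work in both bases at once.
Soon afterwards, his result was extended from elements to sets.
Below, $+$ denotes the union of disjoint sets and $-$ the removal of a subset.

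\begin{theorem}[Multiple exchange property~\cite{brylawski,greene73,woodall}]\label{thm:multiple}
If $A$ and $B$ are bases of a matroid and $X\subseteq A\setminus B$, then some $Y\subseteq B\setminus A$ makes both $A-X+Y$ and $B+X-Y$ bases.
\end{theorem}

Theorem~\ref{thm:multiple} prescribes elements on one side of the exchange only.
The main theorem of Oki and Schwarcz~\cite[Theorem~1.6]{os} allows them to be prescribed on both sides, while keeping the exchange small.

\begin{restatable}[Oki and Schwarcz]{theorem}{mainthm}\label{thm:main}
Suppose that $\bM$ is a matroid with rank function $r$, that $A$ and $B$ are bases of $\bM$, and that $X\subseteq A\setminus B$ and $Y\subseteq B\setminus A$.
\begin{enumerate}
\item[\textup{(i)}] There are sets $U$ and $V$ with $X\subseteq U\subseteq A\setminus B$ and $Y\subseteq V\subseteq B\setminus A$ for which $A-U+V$ and $B+U-V$ are bases and $|U|=|V|\le r(X+Y)$.
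\item[\textup{(ii)}] Such sets can be computed in polynomial time from an independence oracle for $\bM$.
\end{enumerate}
\end{restatable}

The purpose of this paper is to prove Theorem~\ref{thm:main} more simply.
Section~\ref{sec:related} reviews the existing proof and the earlier ideas that we draw on, and Section~\ref{sec:contributions} explains what is new.

\subsection{Related Work and Motivations}\label{sec:related}

\paragraph{Further exchange properties.}
Theorem~\ref{thm:main} contains the exchange theorems of Greene~\cite{greene74} and Kung~\cite{kung}, and it implies that local search over bases is robust to errors~\cite{os}.
Harks~\cite{harks} has since applied it to polymatroid congestion games.
In another direction, Laso\'n~\cite{lason} extended Theorem~\ref{thm:multiple} to several bases.

\begin{theorem}[Laso\'n~\cite{lason}]\label{thm:lason}
Given bases $B_1,\dots,B_k$ of a matroid and $U_1\subseteq B_1$, one can choose $U_i\subseteq B_i$ for $2\le i\le k$ so that every set $(B_i\setminus U_i)\cup U_{i-1}$ is a basis, with indices taken modulo $k$.
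\end{theorem}

\paragraph{Proofs via duality.}
Woodall~\cite{woodall} obtained Theorem~\ref{thm:multiple} by checking the rank condition of the matroid intersection theorem.
Oki and Schwarcz~\cite[Section~3.1]{os} follow this plan in a weighted setting.
They express the smallest possible $|U|$ through a minimum-weight common basis and take an integral dual solution from Frank's weight splitting theorem~\cite{frank}.
They then order the ground set compatibly with both halves of the splitting, evaluate each half by the greedy formula, rewrite the result as sums of ranks over level sets, and bound these sums by combining two families of submodular inequalities.
For representable matroids, they give a second proof through Grassmann--Pl\"ucker identities.
We know of no other proof of Theorem~\ref{thm:main}.

\paragraph{Cycles and averaging.}
Finding an exchange from a directed cycle in an exchange graph is a standard technique; see, e.g., Akrami, Liu, Raj, and V\'egh~\cite{alrv}.
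It is also standard to build a fractional common basis and decompose it by Edmonds' theorem~\cite{edmonds}.
For example, Chekuri, Rohwedder, Singer, Vondr\'ak, and Zenklusen~\cite[Section~4.1]{crsvz} use this to split a cycle of single-element exchanges into feasible exchanges.
Our passage from a periodic sequence of sets to a single exchange is also close in spirit to Murota's work~\cite{murota} on the eigensets and powers of a bimatroid.
We use both techniques, but no result of~\cite{alrv,crsvz,murota}.

\subsection{Our Contributions}\label{sec:contributions}

We prove Theorem~\ref{thm:main} by writing down a fractional solution whose size is exactly $r(X+Y)$.
The new idea is the choice of the sets to be exchanged.
Fix a maximal independent subset $I$ of $X+Y$, and consider the sets that complete $I$ to a basis.
These sets avoid $X+Y$, and their size is the number of elements of $A$ that must stay in place.
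Theorem~\ref{thm:multiple} leads from any such set in $A$ to one in $B$, and back again.
This walk must run into a cycle, and the average over the cycle is the fractional solution.

The existence proof uses two classical results: Theorem~\ref{thm:multiple} and Edmonds' theorem (Theorem~\ref{thm:edmonds} below).
The latter is the primal counterpart of the weight splitting theorem from which the proof in~\cite{os} starts.
The dual solution, the greedy formula, the level sets, and the rank estimates of that proof are no longer needed.
Nor has this work moved into the two cited results: we include a short proof of each directly from submodularity.
Statement~(ii) follows from~(i) by weighted matroid intersection, as in~\cite{os}.

Letting the walk pass through $k$ bases gives the following common generalization of Theorems~\ref{thm:main}~(i) and~\ref{thm:lason}, which appears to be new.

\begin{restatable}{theorem}{cyclicthm}\label{thm:cyclic}
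Suppose that $B_1,\dots,B_k$, where $k\ge2$, are pairwise disjoint bases of a matroid $\bM$ with ground set $E$ and rank function $r$, and that $F\subseteq E$.
Then there are sets $U_i\subseteq B_i\setminus F$ with $|U_1|=\dots=|U_k|\ge r(E)-r(F)$ such that every set $B_i-U_i+U_{i-1}$ is a basis, with indices taken modulo $k$.
\end{restatable}

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states Edmonds' theorem.
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, followed by that of Theorem~\ref{thm:cyclic}.
Section~\ref{sec:classical} supplies proofs of the two classical ingredients, and Section~\ref{sec:conclusion} lists two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $[k]$ for $\{1,\dots,k\}$.
For a subset $S$ of a finite set $E$, the vector $\ones_S\in\R^E$ is $1$ on $S$ and $0$ elsewhere, and $x(S)\coloneqq\sum_{e\in S}x(e)$ for $x\in\R^E$.
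Parts of a partition may be empty.

\subsection{Matroids}\label{sec:matroids}

Our terminology is that of Oxley~\cite{oxley}.
Let $\bM$ be a matroid on a finite set $E$ with rank function $r$.
The bases of the \emph{dual} $\bM^*$ are the complements of the bases of $\bM$.

Given bases $A$ and $B$, contract $A\cap B$ and delete $E-(A\cup B)$.
A subset $S$ of the remaining elements is independent in this minor exactly when $S+(A\cap B)$ is independent in $\bM$, and likewise for bases.
Ranks do not increase in the minor.
Hence, in proving Theorems~\ref{thm:multiple} and~\ref{thm:main}, we may assume that $(A,B)$ is a partition of $E$.

The \emph{basis polytope} $P(\bM)$ is the convex hull of the vectors $\ones_B$ over all bases $B$ of $\bM$.

\begin{theorem}[{Edmonds~\cite{edmonds}; see~\cite[Chapter~41]{schrijver}}]\label{thm:edmonds}
If $\bM_1$ and $\bM_2$ are matroids on the same ground set, then every point of $P(\bM_1)\cap P(\bM_2)$ is a convex combination of vectors $\ones_C$ of common bases $C$ of $\bM_1$ and $\bM_2$.
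\end{theorem}

For Theorem~\ref{thm:main}~(ii) only, we also use that a maximum-weight common basis of two matroids given by independence oracles can be computed in polynomial time; see~\cite{frank} or~\cite[Chapter~41]{schrijver}.

\section{The Generalized Multiple Exchange Property via Averaging}\label{sec:main}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.2}}\label{sec:proof}

A \emph{completion} of an independent set $I$ is a set $Z\subseteq E-I$ such that $I+Z$ is a basis.
By augmentation, every basis contains a completion of $I$.
We use Theorem~\ref{thm:multiple} in the following form.

\begin{lemma}\label{lem:step}
If a completion $Z$ of $I$ is disjoint from a basis $D$, then there is a completion $Z'\subseteq D$ of $I$ such that $D-Z'+Z$ is a basis.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:multiple} to the bases $I+Z$ and $D$ and the set $Z$.
It gives $Z'\subseteq D\setminus(I+Z)$ such that $I+Z'$ and $D-Z'+Z$ are bases.
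\end{proof}

We now recall the theorem and prove it.

\mainthm*

\begin{proof}
As noted in Section~\ref{sec:matroids}, we may assume that $(A,B)$ is a partition of the ground set $E$.
Let $I$ be a maximal independent subset of $X+Y$.
Every completion of $I$ has size $d\coloneqq r(E)-r(X+Y)$ and, by the maximality of $I$, is disjoint from $X+Y$.

Start with a completion $S_1\subseteq A$ of $I$, and apply Lemma~\ref{lem:step} alternately with $D=B$ and $D=A$.
This gives completions $S_1,T_1,S_2,T_2,\dots$ with $S_i\subseteq A$ and $T_i\subseteq B$ such that
\[
    B_i\coloneqq B-T_i+S_i
    \qquad\text{and}\qquad
    A_i\coloneqq A-S_{i+1}+T_i
\]
are bases for all $i\ge1$.
Some set occurs twice among the $S_i$.
After dropping an initial segment of the sequence, we may therefore assume that $S_{m+1}=S_1$ for some $m\ge1$.
Since $\ones_{B_i}-\ones_{E-A_i}=\ones_{S_i}-\ones_{S_{i+1}}$, and the right-hand sides sum to zero over $i\in[m]$, we have
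\[
    x\coloneqq\frac1m\sum_{i=1}^m\ones_{B_i}=\frac1m\sum_{i=1}^m\ones_{E-A_i}\in P(\bM)\cap P(\bM^*).
\]
Each $B_i$ contains $Y$, avoids $X$, and has exactly $d$ elements in $A$.
Thus $x$ is $1$ on $Y$ and $0$ on $X$, and $x(A)=d$.

By Theorem~\ref{thm:edmonds}, $x$ is a convex combination, with positive coefficients, of vectors $\ones_C$ for which $C$ and $E-C$ are bases of $\bM$.
All these sets $C$ contain $Y$ and avoid $X$, and at least one of them satisfies $|C\cap A|\ge d$.
For this $C$, put $U\coloneqq A\setminus C\supseteq X$ and $V\coloneqq B\cap C\supseteq Y$.
Then $A-U+V=C$ and $B+U-V=E-C$ are bases, and $|V|=|U|\le r(E)-d=r(X+Y)$.
This proves~(i).

For~(ii), compute a common basis $C$ of $\bM$ and $\bM^*$ of maximum weight with respect to
\[
    w\coloneqq\ones_A+(|A|+1)(\ones_Y-\ones_X).
\]
An independence query to $\bM^*$ asks whether the complement of a set spans $\bM$, and so takes at most $|E|$ queries to $\bM$.
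By~(i), $w(C)\ge d+(|A|+1)|Y|$.
Any set that meets $X$ or does not contain $Y$ has weight less than $(|A|+1)|Y|$.
Hence $C$ contains $Y$, avoids $X$, and satisfies $|C\cap A|\ge d$, so it yields $U$ and $V$ as above.
\end{proof}

The sequence of completions serves only to prove existence.
The algorithm does not construct it, so no bound on $m$ is needed.

\subsection{Relation to Cyclic Exchanges}\label{sec:cyclic}

We turn to the version for several bases, repeated below.

\cyclicthm*

\begin{proof}
Let $I$ be a maximal independent subset of $F$.
Its completions avoid $F$ and have size $d\coloneqq r(E)-r(F)$.
Starting with a completion $Z_0\subseteq B_k$, Lemma~\ref{lem:step} gives completions $Z_t\subseteq B_t$ such that $D_t\coloneqq B_t-Z_t+Z_{t-1}$ is a basis for every $t\ge1$, where the index of $B_t$ is read modulo $k$.
Two of the sets $Z_0,Z_k,Z_{2k},\dots$ coincide, so we may assume that $Z_{km}=Z_0$ for some $m\ge1$.
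The vector $z\coloneqq\frac1m\sum_{t=1}^{km}\ones_{Z_t}\in[0,1]^E$ vanishes on $F$ and satisfies $z(B_1)=d$.

Consider two matroids on the set of pairs $(e,i)$ with $i$ a residue modulo $k$ and $e\in B_{i-1}+B_i$.
The matroid $\bM_1$ is the direct sum, over $i$, of the restrictions of $\bM$ to $B_{i-1}+B_i$.
The matroid $\bM_2$ is the partition matroid whose bases contain exactly one of $(e,i)$ and $(e,i+1)$ for each $i$ and each $e\in B_i$.
Define
\[
    x(e,i)\coloneqq1-z(e)
    \quad\text{and}\quad
    x(e,i+1)\coloneqq z(e)
    \qquad(e\in B_i).
\]
Clearly $x\in P(\bM_2)$.
As $Z_{km}=Z_0$, the vector $x(\cdot,i)$ is the average of $\ones_{D_t}$ over the $m$ indices $t\in[km]$ congruent to $i$.
Hence $x\in P(\bM_1)$ as well.

By Theorem~\ref{thm:edmonds}, there is a common basis $C$ inside the support of $x$ that contains at least $z(B_1)=d$ of the pairs $(e,2)$ with $e\in B_1$.
Let $U_i\coloneqq\{e\in B_i\mid(e,i+1)\in C\}$.
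These sets avoid $F$, and $|U_1|\ge d$.
Since $C$ is a basis of $\bM_2$, we have $\{e\mid(e,i)\in C\}=B_i-U_i+U_{i-1}$.
Since $C$ is a basis of $\bM_1$, this set is a basis of $\bM$, which also forces $|U_i|=|U_{i-1}|$.
\end{proof}

Taking $(B_1,B_2)=(A,B)$ and $F=X+Y$ recovers Theorem~\ref{thm:main}~(i), with $U=A-U_1$ and $V=B-U_2$.
Taking $F=B_1-W$ for a given $W\subseteq B_1$ forces $U_1=W$.
This is Theorem~\ref{thm:lason} for disjoint bases, and its general case follows by adding parallel elements, as in~\cite{lason}.

\section{Proofs of the Classical Ingredients}\label{sec:classical}

This section makes the proof of Theorem~\ref{thm:main}~(i) self-contained, and nothing in it is new.
The first argument checks the rank condition behind Woodall's proof~\cite{woodall}, and then assigns elements one at a time, as in Rado's proof of Hall's theorem~\cite{rado}.
The second is a form of the usual argument with tight sets, which goes back to Edmonds~\cite{edmonds}.

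\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
Assume that $(A,B)$ is a partition of $E$.
Call a partition $(K,L,R)$ of $E$ \emph{good} if
\[
    r(K+S)+r(L+S)\ge|K|+|L|+|S|\qquad\text{for all }S\subseteq R.
\]
The partition $(A-X,X,B)$ is good, since submodularity bounds the left-hand side from below by $r(A+S)+r(S)=|A|+|S|$.

If $(K,L,R)$ is good and $e\in R$, then $(K+e,L,R-e)$ or $(K,L+e,R-e)$ is good.
Otherwise, with $c\coloneqq|K|+|L|$, there are $S,T\subseteq R-e$ such that
\[
    r(K+e+S)+r(L+S)\le c+|S|
    \quad\text{and}\quad
    r(K+T)+r(L+e+T)\le c+|T|.
\]
Put $S'\coloneqq S\cap T$ and $T'\coloneqq(S\cup T)+e$.
By submodularity, the sum of the two left-hand sides is at least
\[
    r(K+S')+r(L+S')+r(K+T')+r(L+T')\ge2c+|S'|+|T'|=2c+|S|+|T|+1,
\]
a contradiction.
We thus reach a good partition $(K,L,\emptyset)$ with $A-X\subseteq K$ and $X\subseteq L$.
Then $K$ and $L$ are independent and have total size $2r(E)$, so both are bases, and $Y\coloneqq K\cap B$ is as required.
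\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edmonds}]
Let $E$ be the ground set and $r_i$ the rank function of $\bM_i$.
Let $Q$ be the polytope of all $x\in[0,1]^E$ with $x(E)=r_i(E)$ and $x(S)\le r_i(S)$ for $S\subseteq E$ and $i\in[2]$.
It contains $P(\bM_1)\cap P(\bM_2)$, and its integer points are the vectors of the common bases.
It thus suffices to show that every vertex $x$ of $Q$ is integral.

Call $S$ \emph{$i$-tight} if $x(S)=r_i(S)$.
The $i$-tight sets include $\emptyset$ and $E$, and by submodularity they are closed under union and intersection.
Put two elements in the same \emph{$i$-class} if they lie in the same $i$-tight sets.
The $i$-class of $e$ is $S\setminus T$, where $S$ is the smallest $i$-tight set containing $e$ and $T$ is the largest one avoiding $e$.
As $x(S\setminus T)=x(S)-x(S\cap T)$ is an integer, no class contains exactly one element with a fractional value.

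Regard each element with a fractional value as an edge joining its $1$-class to its $2$-class.
This bipartite multigraph has no vertex of degree one.
If $x$ is not integral, it therefore contains a cycle, possibly of length two.
Let $y\in\R^E$ be alternately $1$ and $-1$ on the edges of this cycle and $0$ elsewhere.
Then $y$ sums to zero on every class, and hence on every tight set.
So $x\pm\varepsilon y\in Q$ for small $\varepsilon>0$, and $x$ is not a vertex.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The rounding step keeps track of only one quantity, the size of the exchange.
This leaves two questions unanswered.

\begin{enumerate}
\item Every basis $B_i$ in the proof of Theorem~\ref{thm:main} meets $A$ in a completion of $I$, whereas for the rounded basis $C$ we obtain only $|C\cap A|\ge d$.
Can $C\cap A$ always be made to contain a completion?
Equivalently, can the bound $|U|\le r(X+Y)$ be strengthened to the requirement that $(A-U)+X+Y$ is spanning?

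\item Oki and Schwarcz~\cite{os} ask whether Theorem~\ref{thm:main}~(i), with $|X+Y|$ in place of $r(X+Y)$, extends to all valuated matroids.
A proof by averaging would have to control the size and the value of the exchange simultaneously.
Can the rounding be refined to do so?
\end{enumerate}

\end{document}
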